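\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\newcommand{\pos}[1]{(#1)_{+}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Busemann--Petty Problem for Surface Area\\ and Intrinsic Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Busemann--Petty problem for surface area asks whether an
origin-symmetric convex body whose central hyperplane sections have smaller
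surface area than those of another such body must itself have smaller
surface area. K\"onig and Koldobsky found counterexamples for $n\geq14$.
We show that the answer is negative for every $n\geq3$. More precisely,
there are smooth origin-symmetric convex bodies of revolution
$K,L\subset\R^n$ such that each central section of $K$ of dimension
$2,\ldots,n-1$ is smaller than the corresponding section of $L$ in every
intrinsic volume of positive order, while $V_j(K)>V_j(L)$ for
$j=1,\ldots,n-1$. A second pair of bodies completes the classification of
all comparison problems of this type. We also prove that the surface area
comparison does hold up to an absolute constant. For origin-symmetric
bodies, this answers a question of Brazitikos and Liakopoulos on the slicing
inequality for surface area.
\end{abstract}

\noindent{\small\textit{2020 Mathematics Subject Classification.}
Primary 52A20; Secondary 52A23, 52A38, 52A39, 52A40.}

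\smallskip\noindent{\small\textit{Key words and phrases.}
Busemann--Petty problem, surface area, intrinsic volumes, central sections,
bodies of revolution, slicing inequality.}

\section{Introduction}

Throughout, $n\geq3$ and $K,L\subset\R^n$ are origin-symmetric convex
bodies. The Grassmannian of $k$-dimensional subspaces of $\R^n$ is $G(n,k)$,
the hyperplane with normal $\xi\in\Sph^{n-1}$ is $\xi^\perp$, and $K\mid E$
is the orthogonal projection of $K$ onto a subspace $E$. For a
$k$-dimensional convex body $M$, we write $|M|$ for its $k$-dimensional
volume, $S(M)$ for the $(k-1)$-dimensional measure of its relative boundary,
and $V_1(M),\ldots,V_k(M)$ for its intrinsic volumes. Thus $V_k(M)=|M|$,
$V_{k-1}(M)=S(M)/2$, and $V_1(M)$ is proportional to the mean width; see
\cite{GardnerBook,SchneiderBook}.

In the \emph{Busemann--Petty problem} \cite{BusemannPetty}, one assumes that
$|K\cap\xi^\perp|\leq|L\cap\xi^\perp|$ for all $\xi$ and seeks to conclude
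that $|K|\leq|L|$. This is possible exactly when $n\leq4$; see
\cite{Gardner1994,GKS,Zhang1999} and the history in \cite{GardnerBook}. If
hyperplanes are replaced by subspaces of dimension $k<n$, the implication
fails for $k\geq4$, by the work of Bourgain and Zhang
\cite{BourgainZhang,RubinZhang}. Lin, Liu, and Xiong \cite{LinLiuXiong}
recently proved that it holds for $k=2,3$ and all $n\geq4$.

K\"onig and Koldobsky \cite{KonigKoldobsky} considered the corresponding
problem for surface area.

\begin{question}
Assume that
\begin{equation}\label{eq:problem}
 S(K\cap\xi^\perp)\leq S(L\cap\xi^\perp)
 \qquad\text{for all }\xi\in\Sph^{n-1}.
\end{equation}
Is it true that $S(K)\leq S(L)$?
\end{question}

They determined the central hyperplane section of the cube with the largest
surface area. A comparison of the cube with a ball then gave a negative
answer for $n\geq14$; see also \cite[Section~7]{BL} and the survey
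\cite{GKZ}. To our knowledge, the dimensions $3\leq n\leq13$ have remained
open. They include the case $n=3$, where \eqref{eq:problem} compares the
perimeters of plane figures.

Our first theorem shows that, in contrast to the problem for volume, there
is no affirmative low-dimensional case. The conclusion fails even under a
far stronger hypothesis than \eqref{eq:problem}.

\begin{theorem}\label{thm:main}
For every $n\geq3$, there exist origin-symmetric convex bodies of revolution
$K,L\subset\R^n$ with $C^\infty$ boundaries such that
\begin{equation}\label{eq:main}
 V_i(K\cap E)<V_i(L\cap E)\qquad\text{for all }E\in G(n,k)
\end{equation}
whenever $2\leq k\leq n-1$ and $1\leq i\leq k$, but
\[
 V_j(K)>V_j(L)\qquad\text{for all }1\leq j\leq n-1.
\]
In particular, \eqref{eq:problem} holds with strict inequality and
$S(K)>S(L)$.
\end{theorem}

The index $j=n$ cannot be added, because the areas of the two-dimensional
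sections control volume, and so do the volumes of the three-dimensional
ones. These are the only obstructions.

\begin{theorem}\label{thm:volume}
For every $n\geq3$, there exist origin-symmetric convex bodies of revolution
$K,L\subset\R^n$ with $C^\infty$ boundaries such that \eqref{eq:main} holds
whenever $2\leq k\leq n-1$, $1\leq i\leq k$, and
$(k,i)\notin\{(2,2),(3,3)\}$, but $V_j(K)>V_j(L)$ for all $1\leq j\leq n$.
\end{theorem}

Together with the known affirmative results, the two theorems decide every
problem of Busemann--Petty type for intrinsic volumes.

\begin{corollary}\label{cor:classification}
Let $n\geq3$, $1\leq i\leq k\leq n-1$, and $1\leq j\leq n$. The implication
\[
 V_i(K\cap E)\leq V_i(L\cap E)\ \text{ for all }E\in G(n,k)
 \quad\Longrightarrow\quad V_j(K)\leq V_j(L)
\]
holds for all origin-symmetric convex bodies $K,L\subset\R^n$ if and only if
either $k=1$, or $i=k\in\{2,3\}$ and $j=n$.
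\end{corollary}

Indeed, for $k=1$ the hypothesis says that $K\subset L$. The case
$i=k\in\{2,3\}$, $j=n$ is \cite{Gardner1994} for $n=3$ and
\cite[Theorem~1.1]{LinLiuXiong} for $n\geq4$. All other cases are excluded
by Theorem~\ref{thm:main} if $j<n$ and by Theorem~\ref{thm:volume} if $j=n$.

We follow the scheme by which Zvavitch \cite{Zvavitch} compared sections and
projections simultaneously, and which builds on the cylinder examples of
\cite{Giannopoulos,Papadimitrakis}. One computes first-variation kernels at
a limiting body of revolution. A single atomic measure, with a negative mass
placed nearer to the equator than a positive one, then controls several
kernels at once. Smoothing and a small contraction produce the bodies. From
\cite{Zvavitch} we also take the idea that the second derivative of the
approximating profile is a free parameter whose effect survives in the
limit.

Two further ingredients are needed here. First, our limiting body is a
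capsule, that is, a cylinder closed by two hemispheres. On its caps, the
kernels of all intrinsic volumes of a given section are proportional.
Second, we corrugate the caps and let the perturbation oscillate in phase
with the corrugation. (Producing a prescribed quadratic effect by fast
oscillations is a device familiar from the work of Nash \cite{Nash}.) For
$i<k$, this turns the kernel of $V_i$ on $k$-dimensional sections into the
kernel of \emph{volume} on $(k+2)$-dimensional sections. The shift by two
explains why the threshold $n\geq5$ of the classical problem becomes
$n\geq3$.

We next ask by how much the comparison can fail. For volume, comparison up
to an absolute constant is equivalent to Bourgain's slicing problem
\cite{MilmanPajor}, which was solved by Klartag and Lehec
\cite{KlartagLehec}. Brazitikos and Liakopoulos \cite{BL} raised the
isomorphic problem for surface area: does \eqref{eq:problem} imply
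$S(K)\leq\gamma_nS(L)$ for some constant $\gamma_n$? They noted that this
would give
\begin{equation}\label{eq:surface-slicing}
 S(K)^{\frac{n-2}{n-1}}\leq A_n\max_{\xi\in\Sph^{n-1}}S(K\cap\xi^\perp).
\end{equation}
They proved \eqref{eq:surface-slicing} with a dimension-dependent constant
by means of John's theorem \cite[Theorem~1.5]{BL}, and asked for the best
dependence of $A_n$ on $n$. We show that no dependence on the dimension is
needed in either statement.

\begin{theorem}\label{thm:isomorphic}
There is an absolute constant $C$ such that, for every $n\geq3$ and all
origin-symmetric convex bodies $K,L\subset\R^n$ satisfying
\eqref{eq:problem},
\[
 S(K)\leq C\,S(L).
\]
Moreover, \eqref{eq:surface-slicing} holds for all origin-symmetric convex
bodies with $A_n\leq C$.
\end{theorem}

This proof is independent of the counterexamples. It adapts the argument
with ellipsoids of inertia from \cite{Hensley,MilmanPajor} and applies the
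slicing theorem to hyperplane projections. We do not treat the isomorphic
problem for the other intrinsic volumes.

The variation formula is established in Section~\ref{sec:formulas}.
Theorems~\ref{thm:main} and~\ref{thm:volume} are proved in
Section~\ref{sec:capsule}, and Theorem~\ref{thm:isomorphic} in
Section~\ref{sec:isomorphic}.

\section{Sections of bodies of revolution and their first variations}
\label{sec:formulas}

Let $B_2^k$ be the Euclidean unit ball of $\R^k$, with $|B_2^0|=1$. For
every real $p$, including $p\leq0$, the symbol $\pos{y}^p$ means $y^p$ if
$y>0$ and $0$ otherwise. We use the convention $\binom{m}{-1}=0$.

A \emph{profile} is an even concave function $f\in C^\infty(\R)$ such that
$f(0)>0$ and $f(x)\to-\infty$ as $|x|\to\infty$. It prescribes the squared
radius of the origin-symmetric convex body of revolution
\[
 M_f=\{(x,z)\in\R\times\R^{n-1}:\norm{z}^2\leq f(x)\}.
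\]
The convex function $\norm{z}^2-f(x)$ is negative at the origin, so its
radial derivative is positive on its zero set. Hence $\partial M_f$ is of
class $C^\infty$.

Let $e_1$ be the direction of the axis. We measure the inclination of a
subspace $E$ by
\[
 \sigma(E)=\norm{\,e_1\mid E\,}^{-2}\in[1,\infty].
\]
Thus $\sigma(E)=1$ when $E$ contains the axis, and $\sigma(E)=\infty$ when
$E\subset e_1^\perp$. We allow $E=\R^n$, so that the body itself is treated
as a section with $k=n$ and $\sigma=1$.

\begin{lemma}\label{lem:section}
Let $2\leq k\leq n$, $E\in G(n,k)$, and $\sigma=\sigma(E)$. If
$\sigma=\infty$, then $M_f\cap E$ is a ball of radius $\sqrt{f(0)}$.
Otherwise it is congruent to
\begin{equation}\label{eq:section}
 \{(X,y)\in\R\times\R^{k-1}:\norm{y}^2\leq q(X/\sqrt\sigma)\},
 \qquad q(x)=f(x)-(\sigma-1)x^2.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. For finite $\sigma$, let
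$v=\sqrt\sigma\,(e_1\mid E)$. This is a unit vector with
$\ip{v}{e_1}=1/\sqrt\sigma$, and every $y\in E\cap v^\perp$ is orthogonal to
$e_1$. The point $Xv+y=(x,z)$ therefore satisfies $x=X/\sqrt\sigma$ and
\[
 \norm{z}^2=X^2+\norm{y}^2-x^2=(\sigma-1)x^2+\norm{y}^2.\qedhere
\]
\end{proof}

We now differentiate all intrinsic volumes of all sections along a linear
family of profiles.

\begin{lemma}\label{lem:variation}
Let $f$ be a profile and let $g\in C_c^\infty(\R)$ be even, with $g(0)=0$.
Assume that $f+sg$ is a profile for $|s|<s_0$. Let $2\leq k\leq n$,
$1\leq i\leq k$, and $d=k-i$. Then $V_i(M_{f+sg}\cap E)$ is a smooth
function of $(s,E)\in(-s_0,s_0)\times G(n,k)$. Its $s$-derivative at $s=0$
depends on $E$ only through $\sigma=\sigma(E)$; we denote it by
$D_{k,i}(f,g;\sigma)$. It vanishes for $\sigma=\infty$, and otherwise
\begin{equation}\label{eq:variation}
\begin{aligned}
 D_{k,i}(f,g;\sigma)=c_{k,d}\sqrt\sigma\int_0^\infty
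 \Biggl[&\binom{k-1}{d}\frac{\pos{q}^{(k-3)/2}}{N^{d}}\\
 &-\binom{k-2}{d-1}\frac{2+f''}{2\sigma}\,
   \frac{\pos{q}^{(k-1)/2}}{N^{d+2}}\Biggr]g\dd x.
\end{aligned}
\end{equation}
Here $q$ is given by \eqref{eq:section}, the integrand is zero where
$q\leq0$, and
\[
 N^2=q+\frac{(q')^2}{4\sigma},\qquad
 c_{k,d}=\frac{|\Sph^{k-2}|}{|B_2^d|},\qquad |\Sph^0|=2.
\]
\end{lemma}

\begin{proof}
By the implicit function theorem, the radial function $\rho_s(u)$ of
$M_{f+sg}$ is smooth in $(s,u)$. Write $E=U\R^k$ with $U\in O(n)$. The
volume of the section is given by the polar formula, and its other intrinsic
volumes are curvature integrals over its boundary. Each of them is thus an
integral over $\Sph^{k-1}$ of a smooth expression in $\rho_s(U\,\cdot)$ and
its first two derivatives. This proves smoothness. The case $\sigma=\infty$
follows from Lemma~\ref{lem:section} and $g(0)=0$.

Let $\sigma<\infty$ and $\Omega_s=M_{f+sg}\cap E$. Let $w$ be the outer
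normal velocity of $\partial\Omega_s$ at $s=0$, and let $H_d$ be the $d$-th
elementary symmetric function of the principal curvatures
$\kappa_1,\ldots,\kappa_{k-1}$ of $\partial\Omega_0$. We use the classical
formula
\begin{equation}\label{eq:Reilly}
 \left.\frac{\mathrm d}{\mathrm ds}V_{k-d}(\Omega_s)\right|_{s=0}
 =\frac1{|B_2^d|}\int_{\partial\Omega_0}H_d\,w\dd\mathcal H^{k-1};
\end{equation}
compare \cite{Reilly}. To verify it, note that the parallel hypersurfaces at
distance $r>0$ have the same normal velocity. The derivative of
$|\Omega_s+rB_2^k|$ at $s=0$ is therefore
$\int_{\partial\Omega_0}w\prod_l(1+r\kappa_l)\dd\mathcal H^{k-1}$. Now
compare the coefficients of $r^d$ using Steiner's formula
$|\Omega_s+rB_2^k|=\sum_{d=0}^k|B_2^d|V_{k-d}(\Omega_s)r^d$.

Put $F(X)=q(X/\sqrt\sigma)$ and $x=X/\sqrt\sigma$. Then
\[
 F+\frac{(F')^2}{4}=N^2,\qquad 2+F''=\frac{2+f''}{\sigma}.
\]
Apart from its two tips, $\partial\Omega_0$ is parametrized by
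$(X,R(X)\omega)$, where $R=\sqrt F>0$ and $\omega\in\Sph^{k-2}$. Since
$1+(R')^2=N^2/F$, the curvature along the parallels, of multiplicity $k-2$,
is $1/(R\sqrt{1+(R')^2})=1/N$. The curvature of the meridian is
\[
 \frac{-R''}{(1+(R')^2)^{3/2}}
 =\frac{(F')^2/4-FF''/2}{N^3}
 =\frac1N-\frac{2+f''}{2\sigma}\,\frac{q}{N^3}.
\]
Consequently,
\[
 H_d=\binom{k-1}{d}\frac1{N^d}
 -\binom{k-2}{d-1}\frac{2+f''}{2\sigma}\,\frac{q}{N^{d+2}}.
\]
The gradient of $\norm{y}^2-F(X)$ has length $2N$ on $\partial\Omega_0$, so
$w=g(x)/(2N)$. The area element is
$q^{(k-3)/2}N\sqrt\sigma\dd x\dd\omega$. Substituting these expressions into
\eqref{eq:Reilly} and using evenness in $x$, we obtain
\eqref{eq:variation}.
\end{proof}

\begin{remark}
The second term in \eqref{eq:variation} is absent for volume, and its
binomial coefficient is positive for every $1\leq i<k$. Its power of $q$ is
the one that the first term would have in dimension $k+2$. The construction
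below allows us to pair the two terms with two unrelated functions.
\end{remark}

\section{Counterexamples in dimensions
\texorpdfstring{$n\geq3$}{n >= 3}}\label{sec:capsule}

Our limiting body is the capsule $[-e_1,e_1]+B_2^n$, whose squared radius is
\[
 f_0(x)=1-\pos{|x|-1}^2.
\]
All perturbations are supported in the caps $1<|x|<2$. For $1<x<2$, we have
$f_0(x)=x(2-x)$, and the quantities $q$ and $N$ of
Lemma~\ref{lem:variation} become
\begin{equation}\label{eq:cap}
 q_\sigma(x)=x(2-\sigma x),\qquad
 N^2=q_\sigma+\frac{(q_\sigma')^2}{4\sigma}=\frac1\sigma.
\end{equation}
Since $N$ does not depend on $x$, only powers of $q_\sigma$ matter. For
$p\geq-1/2$ and $\varphi\in C_c^\infty((1,2))$, define
\[
 T_p\varphi(\sigma)=\int_1^2\pos{q_\sigma(x)}^p\,\varphi(x)\dd x,
 \qquad\sigma\geq1.
\]
For $p>0$, we use the same notation with a finite signed measure in place of
$\varphi(x)\dd x$. Note that $q_\sigma$ is strictly decreasing on
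$[1,\infty)$, that $q_\sigma\leq1$, and that $q_\sigma(x)\leq0$ for
$x\geq2/\sigma$.

\subsection{A formal four-point perturbation}

We need a function on which one of the transforms $T_p$ is positive at
$\sigma=1$, while those with smaller exponents are nowhere positive. One
pair of atoms gives the right signs at $\sigma=1$. A second pair, of the
kind used in \cite{Zvavitch}, is placed where the capsule is almost
cylindrical. It hardly affects the sections through the axis, but it
dominates on the inclined ones.

\begin{lemma}\label{lem:signs}
Let $P\in\{1,\frac32,2,\ldots\}$ and $b\in(1,2)$. There is
$\varphi\in C_c^\infty((1,2))$ such that $T_P\varphi(1)>0$ and, for every
$p\in\{\frac12,1,\ldots,P-\frac12\}$,
\[
 T_p\varphi\leq0\ \text{ on }[1,\infty),\qquad
 T_p\varphi<0\ \text{ on }[1,2/b].
\]
\end{lemma}

\begin{proof}
In this proof, $p$ ranges over the finite set in the statement. Fix numbers
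$1<a_1<a_2<b<c<2$, and put
\[
 \beta=\frac{q_1(b)}{q_1(c)}>1,\qquad
 \nu=\delta_b-\beta^{P-1/4}\delta_c,\qquad
 \sigma_1=\frac2{a_2}>\frac2b.
\]
For every $r>0$, we have $T_r\nu(1)=q_1(c)^r(\beta^r-\beta^{P-1/4})$. Hence
$T_P\nu(1)>0$ and $T_p\nu(1)<0$. By continuity, there is
$\sigma_0\in(1,\sigma_1)$ such that
\begin{equation}\label{eq:nu}
 T_p\nu<0\ \text{ on }[1,\sigma_0],\qquad\text{while}\qquad
 T_p\nu\leq1\ \text{ on }[1,\infty).
\end{equation}

For $0<\eta<(a_1-1)/2$, let
\[
 \mu_\eta=\frac1\eta\bigl(-\delta_{1+\eta}+\delta_{1+2\eta}\bigr).
\]
Since $q_\sigma$ is decreasing, $T_p\mu_\eta\leq0$ on $[1,\infty)$. On the
compact rectangle $1\leq x\leq a_1$, $\sigma_0\leq\sigma\leq\sigma_1$, we
have $q_\sigma(x)>0$ and $q_\sigma'(x)=2-2\sigma x<0$. There is therefore
$\gamma>0$ such that $(q_\sigma^p)'(x)\leq-\gamma$ on this rectangle for all
$p$. The mean value theorem gives
\begin{equation}\label{eq:dipole}
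 T_p\mu_\eta\leq-\gamma\quad\text{on }[\sigma_0,\sigma_1],
\end{equation}
with $\gamma$ independent of $\eta$. On the other hand,
\[
 T_P\mu_\eta(1)\longrightarrow(q_1^P)'(1)=0
 \qquad\text{as }\eta\downarrow0.
\]
Set $\mu=\nu+(2/\gamma)\mu_\eta$, with $\eta$ so small that $T_P\mu(1)>0$.
By \eqref{eq:nu} and \eqref{eq:dipole}, $T_p\mu<0$ on $[1,\sigma_1]$.

It remains to smooth $\mu$. Let $\zeta_h$ be a smooth even probability
density supported in $[-h,h]$, where $0<h<\min\{\eta,b-a_2,2-c\}$, and let
$\varphi=\mu*\zeta_h$. Then $\varphi\in C_c^\infty((1,2))$. For $r>0$, the
kernel $\pos{q_\sigma(x)}^r$ is uniformly continuous on
$[1,2]\times[1,\sigma_1]$. Thus, for small $h$, we still have
$T_P\varphi(1)>0$ and $T_p\varphi<0$ on $[1,\sigma_1]$. If
$\sigma\geq\sigma_1$, then $q_\sigma\leq0$ on the support of $\nu*\zeta_h$,
and so
\[
 T_p\varphi(\sigma)=\frac2{\gamma\eta}\int_{-h}^h
 \Bigl[\pos{q_\sigma(1+2\eta+y)}^p-\pos{q_\sigma(1+\eta+y)}^p\Bigr]
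 \zeta_h(y)\dd y\leq0.\qedhere
\]
\end{proof}

\subsection{The corrugated profile}

On the caps, $2+f_0''=0$, so the second term in \eqref{eq:variation}
vanishes. We activate it by adding an oscillation of frequency
$1/\varepsilon$ and amplitude $\varepsilon^2$. This changes the second
derivative by a quantity of order one, and the first derivative only by
$O(\varepsilon)$.

Fix $\varphi,\psi\in C_c^\infty((1,2))$ and an interval
$J=[x_0,x_1]\subset(1,2)$ containing both supports. Choose
$\chi\in C_c^\infty((1,2))$ with $0\leq\chi\leq1$ and $\chi=1$ near $J$, and
choose $h\in(0,1)$ with $\operatorname{supp}\chi\subset(1+h,2)$. With
$\zeta_h$ as above, we first smooth the capsule by setting
\[
 f_*=f_0*\zeta_h+\int_\R y^2\zeta_h(y)\dd y.
\]
This is a profile, and $f_*(x)=x(2-x)$ for $x\geq1+h$. From
$1-x^2\leq f_0(x)\leq1$ we get $1-x^2\leq f_*(x)\leq2$. Now define the even
functions
\begin{equation}\label{eq:corrugation}
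 f_\varepsilon(x)=f_*(x)+\varepsilon^2\chi(|x|)\cos\frac x\varepsilon,
 \qquad
 g_\varepsilon(x)=\psi(|x|)+4\varphi(|x|)\cos\frac x\varepsilon.
\end{equation}
On $\operatorname{supp}\chi$, we have
$f_\varepsilon''=-2-\chi\cos(x/\varepsilon)+O(\varepsilon)\leq-1/2$ for
small $\varepsilon$. Hence $f_\varepsilon$ is a profile, and so is
$f_\varepsilon+sg_\varepsilon$ when $|s|$ is small in terms of
$\varepsilon$. Since $|f_\varepsilon-f_*|\leq\varepsilon^2$ and
$f_\varepsilon(2)=0$, we also have, for small $\varepsilon$,
\begin{equation}\label{eq:inclusion}
 \tfrac12B_2^n\subset M_{f_\varepsilon}\subset3B_2^n.
\end{equation}

For $2\leq k\leq n$, $1\leq i\leq k$, and $d=k-i$, put
\begin{equation}\label{eq:Lambda}
 \Lambda_{k,i}(\sigma)=c_{k,d}\,\sigma^{(d+1)/2}
 \left[\binom{k-1}{d}T_{(k-3)/2}\psi(\sigma)
 +\binom{k-2}{d-1}T_{(k-1)/2}\varphi(\sigma)\right].
\end{equation}
This vanishes for $\sigma\geq2$, and we set $\Lambda_{k,i}(\infty)=0$.

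\begin{lemma}\label{lem:limit}
The transforms appearing in \eqref{eq:Lambda} are continuous in $\sigma$,
and
\[
 \sup_{1\leq\sigma\leq\infty}
 \bigl|D_{k,i}(f_\varepsilon,g_\varepsilon;\sigma)
 -\Lambda_{k,i}(\sigma)\bigr|\longrightarrow0
 \qquad\text{as }\varepsilon\downarrow0.
\]
\end{lemma}

\begin{proof}
The integral in \eqref{eq:variation} extends only over $J$. Let
$q_{\varepsilon,\sigma}$ and $N_{\varepsilon,\sigma}$ be the functions $q$
and $N$ associated with $f_\varepsilon$. On $J$,
\[
 q_{\varepsilon,\sigma}=q_\sigma+\varepsilon^2\cos\frac x\varepsilon,
 \qquad
 2+f_\varepsilon''=-\cos\frac x\varepsilon.
\]
Assume $\varepsilon<x_0-1$. If $2\leq\sigma<\infty$, then
$q_{\varepsilon,\sigma}\leq-2(x_0-1)+\varepsilon^2<0$ on $J$. Both $D_{k,i}$
and $\Lambda_{k,i}$ thus vanish for $\sigma\in[2,\infty]$, and we may
suppose that $1\leq\sigma\leq2$. Formula \eqref{eq:variation} reads
\begin{equation}\label{eq:split}
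\begin{aligned}
 \frac{D_{k,i}(f_\varepsilon,g_\varepsilon;\sigma)}{c_{k,d}}
 ={}&\binom{k-1}{d}\sigma^{1/2}\int_J
 \frac{\pos{q_{\varepsilon,\sigma}}^{(k-3)/2}}{N_{\varepsilon,\sigma}^{d}}
 \,g_\varepsilon\dd x\\
 &+\binom{k-2}{d-1}\sigma^{-1/2}\int_J
 \frac{\pos{q_{\varepsilon,\sigma}}^{(k-1)/2}}{N_{\varepsilon,\sigma}^{d+2}}
 \,\widetilde g_\varepsilon\dd x,
\end{aligned}
\end{equation}
where
\[
 \widetilde g_\varepsilon=\frac12\,g_\varepsilon\cos\frac x\varepsilon
 =\varphi+\varphi\cos\frac{2x}\varepsilon
  +\frac12\,\psi\cos\frac x\varepsilon.
\]
The functions $g_\varepsilon$ and $\widetilde g_\varepsilon$ are uniformly
bounded. By the Riemann--Lebesgue lemma, for every $G\in L^1(J)$,
\begin{equation}\label{eq:weak}
 \int_JGg_\varepsilon\dd x\longrightarrow\int_JG\psi\dd x,
 \qquad
 \int_JG\widetilde g_\varepsilon\dd x\longrightarrow\int_JG\varphi\dd x.
\end{equation}
By \eqref{eq:cap}, $N_{\varepsilon,\sigma}^2=1/\sigma+O(\varepsilon)$
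uniformly on $J\times[1,2]$.

Take any sequences $\varepsilon_l\to0$ and $\sigma_l\to\sigma$ in $[1,2]$.
We claim that
\begin{equation}\label{eq:L1}
 \pos{q_{\varepsilon_l,\sigma_l}}^p\longrightarrow\pos{q_\sigma}^p
 \quad\text{in }L^1(J),\qquad\text{for every }p\geq-\tfrac12.
\end{equation}
Some care is needed because the kernel is unbounded for $p<0$, a case that
occurs when $k=2$. Pointwise convergence holds at every $x\neq2/\sigma$.
Moreover, on $J$ we have $q_{\varepsilon,\sigma}\leq2$ and
\[
 q_{\varepsilon,\sigma}'
 =2-2\sigma x-\varepsilon\sin\frac x\varepsilon\leq-(x_0-1).
\]
The substitution $y=q_{\varepsilon,\sigma}(x)$ gives
\[
 \int_J\pos{q_{\varepsilon,\sigma}}^{3p/2}\dd x
 \leq\frac1{x_0-1}\int_0^2y^{3p/2}\dd y<\infty.
\]
The sequence in \eqref{eq:L1} is thus bounded in $L^{3/2}(J)$, and Vitali's
convergence theorem proves the claim. The same argument without the
oscillating term shows that $T_p\varphi$ and $T_p\psi$ are continuous.

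By \eqref{eq:split}--\eqref{eq:L1},
$D_{k,i}(f_{\varepsilon_l},g_{\varepsilon_l};\sigma_l)\to
\Lambda_{k,i}(\sigma)$. Since the sequences were arbitrary, $[1,2]$ is
compact, and $\Lambda_{k,i}$ is continuous, the convergence is uniform.
\end{proof}

\subsection{From the limiting kernels to convex bodies}

As in \cite{Zvavitch}, a small contraction absorbs the approximation error
and makes the section inequalities strict.

\begin{lemma}\label{lem:bodies}
Let $\mathcal A$ be a set of pairs $(k,i)$ with $2\leq k\leq n-1$ and
$1\leq i\leq k$, and let $\mathcal B\subset\{1,\ldots,n\}$. Suppose that
$\varphi,\psi\in C_c^\infty((1,2))$ satisfy
\[
 \Lambda_{k,i}\leq0\ \text{ on }[1,\infty]\quad
 \text{for }(k,i)\in\mathcal A,
 \qquad
 \Lambda_{n,j}(1)>0\quad\text{for }j\in\mathcal B.
\]
Then there are origin-symmetric convex bodies of revolution $K,L$ with
$C^\infty$ boundaries such that \eqref{eq:main} holds for all
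$(k,i)\in\mathcal A$, and $V_j(K)>V_j(L)$ for all $j\in\mathcal B$.
\end{lemma}

\begin{proof}
The parameters are chosen in the order $\lambda$, $\varepsilon$, $s$. First
take $\lambda>0$ such that
\[
 2j\lambda V_j(3B_2^n)<\Lambda_{n,j}(1)\qquad\text{for all }j\in\mathcal B.
\]
Let $m>0$ be the least of the numbers $V_i(\frac12B_2^k)$,
$1\leq i\leq k\leq n$. Next fix $\varepsilon$ so small that $f_\varepsilon$
has the properties stated after \eqref{eq:corrugation}, and that each of the
finitely many suprema in Lemma~\ref{lem:limit} is at most $\lambda m/2$. For
small $|s|$, let
\[
 L=M_{f_\varepsilon},\qquad
 K_s=(1-\lambda s)M_{f_\varepsilon+sg_\varepsilon}.
\]
Then $K_0=L$. Since $V_i$ is homogeneous of degree $i$, for $E\in G(n,k)$ we
have
\[
 \left.\frac{\mathrm d}{\mathrm ds}V_i(K_s\cap E)\right|_{s=0}
 =D_{k,i}(f_\varepsilon,g_\varepsilon;\sigma(E))-i\lambda V_i(L\cap E).
\]
If $(k,i)\in\mathcal A$, then \eqref{eq:inclusion} shows that this is at
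most $\lambda m/2-\lambda m<0$. For $E=\R^n$ and $i=j\in\mathcal B$, it is
at least
\[
 \Lambda_{n,j}(1)-\frac{\lambda m}2-j\lambda V_j(3B_2^n)>0.
\]
By Lemma~\ref{lem:variation}, the derivatives are jointly continuous in
$(s,E)$. The Grassmannians are compact, so all these signs persist on a
common interval $0\leq s\leq\tau$, with $\tau>0$. The bodies $K=K_\tau$ and
$L$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi=0$, and take $\varphi$ from Lemma~\ref{lem:signs} with
$P=(n-1)/2$ and any $b$. For $2\leq k\leq n-1$, the exponent $(k-1)/2$
belongs to $\{\frac12,1,\ldots,P-\frac12\}$. Hence $\Lambda_{k,i}\leq0$ for
$i<k$, while $\Lambda_{k,k}=0$. For $1\leq j\leq n-1$,
\[
 \Lambda_{n,j}(1)=c_{n,n-j}\binom{n-2}{n-j-1}T_P\varphi(1)>0.
\]
Lemma~\ref{lem:bodies} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
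The functions $\Lambda_{k,k}$ do not involve $\varphi$, so we choose $\psi$
first. For $n\geq5$, take as $\psi$ the function given by
Lemma~\ref{lem:signs} with $P=(n-3)/2$ and any $b$. For $n=3,4$, take any
nonnegative $\psi\in C_c^\infty((1,2))$ that is not identically zero. In
both cases,
\[
 \Lambda_{n,n}(1)>0,\qquad
 \Lambda_{k,k}\leq0\quad\text{for }4\leq k\leq n-1,
\]
the second condition being empty when $n\leq4$.

Now choose $b\in(1,2)$ with $\operatorname{supp}\psi\subset[b,2)$. Let
$\varphi_0$ be given by Lemma~\ref{lem:signs} for this $b$ and for
$P=(n-1)/2$, and set $\varphi=A\varphi_0$ with $A>0$. Suppose that
$1\leq i<k\leq n-1$. For $\sigma\geq2/b$, the term containing $\psi$ in
\eqref{eq:Lambda} vanishes, so $\Lambda_{k,i}(\sigma)\leq0$. On $[1,2/b]$,
the function $T_{(k-3)/2}\psi$ is bounded, and $T_{(k-1)/2}\varphi_0$ is
bounded above by a negative constant. Thus $\Lambda_{k,i}\leq0$ everywhere
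if $A$ is large. Since $T_{(n-1)/2}\varphi_0(1)>0$, a large $A$ also gives
$\Lambda_{n,j}(1)>0$ for $1\leq j\leq n-1$. We conclude by
Lemma~\ref{lem:bodies}.
\end{proof}

\section{Surface area comparison up to an absolute constant}
\label{sec:isomorphic}

In this section, $c,C,C_1,\ldots$ denote positive absolute constants. Let
$M$ be an origin-symmetric convex body in a Euclidean space of dimension
$m\geq2$, and let $\E_M$ denote the average over $y\in M$. The formula
\[
 I_M(\xi)=\bigl(\E_M\ip{y}{\xi}^2\bigr)^{1/2}
\]
defines a Euclidean norm. Let $s_1(M)\geq\cdots\geq s_m(M)$ be the square
roots of the eigenvalues of the quadratic form $I_M^2$.

We recall the known results that will be used. For every unit vector $\xi$,
Hensley's inequalities and the moment comparison for even log-concave
densities state that
\begin{equation}\label{eq:Hensley}
 \frac1{\sqrt{12}}\leq\frac{|M\cap\xi^\perp|}{|M|}\,I_M(\xi)
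 \leq\frac1{\sqrt2},
 \qquad
 \E_M\ip{y}{\xi}^4\leq6I_M(\xi)^4;
\end{equation}
see \cite{Hensley,MilmanPajor,BGVV}. For every nonnegative concave function
$\ell$ on $M$, Berwald's inequality \cite{Berwald} gives
\begin{equation}\label{eq:Berwald}
 \E_M\ell^2\leq2(\E_M\ell)^2.
\end{equation}
Finally, the isotropic constant is bounded below and above:
\begin{equation}\label{eq:slicing}
 c^m|M|\leq s_1(M)\cdots s_m(M)\leq C^m|M|.
\end{equation}
The lower bound is classical \cite{MilmanPajor}, and the upper bound is the
slicing theorem of Klartag and Lehec \cite{KlartagLehec}.

Our first lemma says that a hyperplane projection changes the norm $I_K$ by
a bounded factor.

\begin{lemma}\label{lem:projection}
If $\theta\in\Sph^{n-1}$ and $M=K\mid\theta^\perp$, then
\[
 \frac1{23}I_M(\xi)\leq I_K(\xi)\leq2I_M(\xi)
 \qquad\text{for all }\xi\in\theta^\perp.
\]
\end{lemma}

\begin{proof}
We may assume that $\xi$ is a unit vector. For $y\in M$, let $\ell(y)$ be
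the length of the chord $K\cap(y+\R\theta)$, divided by $|K|/|M|$. Then
$\ell$ is concave and $\E_M\ell=1$, so $\E_M\ell^2\leq2$ by
\eqref{eq:Berwald}. By Fubini's theorem, the Cauchy--Schwarz inequality, and
\eqref{eq:Hensley},
\[
 I_K(\xi)^2=\E_M\bigl[\ell(y)\ip{y}{\xi}^2\bigr]
 \leq\sqrt{12}\,I_M(\xi)^2.
\]
For the other inequality, let
$Z=\{y\in M:|\ip{y}{\xi}|\leq I_M(\xi)/16\}$. By Brunn's theorem, the
central section is the largest section of $M$ orthogonal to $\xi$. Hence
\eqref{eq:Hensley} gives $|Z|/|M|\leq1/8$, and the Cauchy--Schwarz
inequality gives $\E_M[\ell\mathbf 1_Z]\leq1/2$. Therefore
\[
 I_K(\xi)^2\geq\frac{I_M(\xi)^2}{256}\,
 \E_M[\ell\mathbf 1_{M\setminus Z}]\geq\frac{I_M(\xi)^2}{512}.\qedhere
\]
\end{proof}

We deduce an analogue of Hensley's inequalities for surface area. Let $S_K$
be the surface area measure of $K$ on $\Sph^{n-1}$, whose total mass is
$S(K)$, and put
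\[
 W_K(\xi)=\int_{\Sph^{n-1}}\sqrt{1-\ip{u}{\xi}^2}\dd S_K(u),
 \qquad\xi\in\Sph^{n-1}.
\]

\begin{lemma}\label{lem:surface-Hensley}
For every $\xi\in\Sph^{n-1}$,
\[
 c\,\frac{W_K(\xi)}{I_K(\xi)}\leq S(K\cap\xi^\perp)
 \leq C\,\frac{W_K(\xi)}{I_K(\xi)}.
\]
\end{lemma}

\begin{proof}
For $\theta\in\Sph^{n-1}\cap\xi^\perp$, we have
$(K\cap\xi^\perp)\mid\theta^\perp=(K\mid\theta^\perp)\cap\xi^\perp$. Apply
\eqref{eq:Hensley} to $K\mid\theta^\perp$ and use
Lemma~\ref{lem:projection} to obtain
\begin{equation}\label{eq:pointwise}
 c\,\frac{\bigl|K\mid\theta^\perp\bigr|}{I_K(\xi)}
 \leq\bigl|(K\cap\xi^\perp)\mid\theta^\perp\bigr|
 \leq C\,\frac{\bigl|K\mid\theta^\perp\bigr|}{I_K(\xi)}.
\end{equation}
We average over $\theta\in\Sph^{n-1}\cap\xi^\perp$. Let $\alpha$ be the mean
absolute value of a coordinate on $\Sph^{n-2}$. For $u\in\Sph^{n-1}$, the
average of $|\ip{u}{\theta}|$ is $\alpha\sqrt{1-\ip{u}{\xi}^2}$. By Cauchy's
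formula
\begin{equation}\label{eq:Cauchy}
 \bigl|K\mid\theta^\perp\bigr|
 =\frac12\int_{\Sph^{n-1}}|\ip{u}{\theta}|\dd S_K(u),
\end{equation}
the average of $\bigl|K\mid\theta^\perp\bigr|$ is $\alpha W_K(\xi)/2$. By
the same formula in $\xi^\perp$, the average of the middle term of
\eqref{eq:pointwise} is $\alpha S(K\cap\xi^\perp)/2$. The factor $\alpha/2$
cancels.
\end{proof}

\begin{lemma}\label{lem:surface-inertia}
We have
\[
 c^{n-1}\prod_{l=1}^{n-1}s_l(K)\leq S(K)
 \leq C^{n-1}\prod_{l=1}^{n-1}s_l(K).
\]
\end{lemma}

\begin{proof}
Let $\Delta(\theta)$ be the square root of the determinant of the
restriction of $I_K^2$ to $\theta^\perp$. The determinant is monotone on
positive definite forms. Thus Lemma~\ref{lem:projection} and
\eqref{eq:slicing}, applied to $K\mid\theta^\perp$, give
\[
 c^{n-1}\Delta(\theta)\leq\bigl|K\mid\theta^\perp\bigr|
 \leq C^{n-1}\Delta(\theta).
\]
By eigenvalue interlacing,
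$\max_\theta\Delta(\theta)=s_1(K)\cdots s_{n-1}(K)$. Since
$|\ip{u}{\theta}|\leq1\leq\sum_l|u_l|$ on the sphere, \eqref{eq:Cauchy}
yields
\[
 2\max_\theta\bigl|K\mid\theta^\perp\bigr|\leq S(K)
 \leq2n\max_\theta\bigl|K\mid\theta^\perp\bigr|.
\]
The factor $2n\leq3^{n-1}$ is absorbed into the constant.
\end{proof}

The weight $W_K(\xi)$ can be much smaller than $S(K)$, as happens for the
normal to a thin disk. The last step of the proof is to show that this
occurs only near one axis, and that the remaining directions carry enough
information.

\begin{proof}[Proof of Theorem~\ref{thm:isomorphic}]
Put $\varrho=S(K)/S(L)$. The quadratic form
\[
 Q(\xi)=\frac1{S(K)}\int_{\Sph^{n-1}}\ip{u}{\xi}^2\dd S_K(u)
\]
is nonnegative and has trace one. Let $a_1\geq a_2$ be its two largest
eigenvalues, let $e$ be a unit eigenvector for $a_1$, and consider the cone
\[
 \Gamma=\{\xi\in\R^n:2\ip{\xi}{e}^2\leq\norm{\xi}^2\}.
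\]
For a unit vector $\xi\in\Gamma$, we have $Q(\xi)\leq(a_1+a_2)/2\leq1/2$,
and hence
\[
 W_K(\xi)\geq S(K)\bigl(1-Q(\xi)\bigr)\geq\frac12S(K).
\]
Since $W_L(\xi)\leq S(L)$, hypothesis \eqref{eq:problem},
Lemma~\ref{lem:surface-Hensley}, and homogeneity give
\begin{equation}\label{eq:cone}
 I_L(\xi)\leq\frac{C_1}{\varrho}I_K(\xi)
 \qquad\text{for all }\xi\in\Gamma.
\end{equation}

Let $v_1,\ldots,v_n$ be orthonormal eigenvectors of $I_K^2$ with
$I_K(v_l)=s_l(K)$. The plane spanned by $v_{n-1}$ and $v_n$ contains a unit
vector $v$ orthogonal to $e$. Then $\pm v\in\Gamma$ and
$I_K(v)\leq s_{n-1}(K)$. Given any $\xi\in\Sph^{n-1}$, choose the sign of
$v$ so that $\ip{\xi}{v}\geq0$. Then $\norm{\xi+v}^2\geq2$ and
$\ip{\xi+v}{e}^2\leq1$, so $\xi+v\in\Gamma$. By \eqref{eq:cone} and the
triangle inequality,
\[
 I_L(\xi)\leq I_L(\xi+v)+I_L(v)
 \leq\frac{C_1}{\varrho}\bigl(I_K(\xi)+2s_{n-1}(K)\bigr).
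\]
Apply this to the unit vectors in the span of $v_l,\ldots,v_n$. The min--max
principle gives
\[
 s_l(L)\leq\frac{3C_1}{\varrho}\,s_l(K),\qquad1\leq l\leq n-1.
\]
By Lemma~\ref{lem:surface-inertia}, there is $C_2\geq1$ such that
$S(L)\leq(C_2/\varrho)^{n-1}S(K)$. This says that
$\varrho^{n-2}\leq C_2^{n-1}$, and so $\varrho\leq C_2^2$ because $n\geq3$.

To obtain \eqref{eq:surface-slicing}, take $L=rB_2^n$, where
$r^{n-2}|\Sph^{n-2}|=\max_\xi S(K\cap\xi^\perp)$. Then \eqref{eq:problem}
holds, and therefore $S(K)\leq C_2^2r^{n-1}|\Sph^{n-1}|$. Hence
\eqref{eq:surface-slicing} holds with
\[
 A_n=C_2^2\,\frac{|\Sph^{n-1}|^{(n-2)/(n-1)}}{|\Sph^{n-2}|}.
\]
By Stirling's formula, the last fraction tends to $\exp(-1/2)$, so it is
bounded.
\end{proof}

\begin{remark}
The same limit shows, on taking $K=B_2^n$, that the best constant in
\eqref{eq:surface-slicing} is bounded away from zero. Its order is therefore
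exactly one.

The use of the slicing theorem cannot be avoided, since
Theorem~\ref{thm:isomorphic} implies it for origin-symmetric bodies. Indeed,
let $K$ be isotropic, so that $|K|=1$ and $I_K$ equals the isotropic
constant $L_K$ on the sphere. Then $K\supset L_KB_2^n$, whence
$S(K)\leq n/L_K\leq Cn$. Lemma~\ref{lem:surface-Hensley}, whose proof does
not use \eqref{eq:slicing}, gives $S(K\cap\xi^\perp)\leq CS(K)/L_K$. Thus
\eqref{eq:surface-slicing} yields
$L_K\leq CA_nS(K)^{1/(n-1)}\leq C_3A_n$.
\end{remark}

\end{document}
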